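# One mollifier suffices: a short proof of the Neyt–Sawano theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Neyt and Sawano characterized weighted spaces of Gelfand–Shilov type, and their convolutor and multiplier spaces, by the growth of mollifications with two specially constructed windows. We give a short, self-contained proof in the full generality of their paper. It rests on the commutativity of convolution and a first-order error estimate, and it uses no reproducing formula, vanishing moments or Fourier transform. It also shows that any single window with nonzero integral suffices.

## 1. Introduction

Let $\mathbb N=\{0,1,\dots\}$, $\mathcal D=C_c^\infty(\mathbb R^d)$ and $B_a=\{x:|x|\le a\}$. For a kernel $\phi$, put $\phi_j=2^{jd}\phi(2^j\,\cdot)$. We write $a_j=O(2^{rj})$ for $\sup_{j\in\mathbb N}2^{-rj}a_j<\infty$.

Let $1\le p\le\infty$, and let $\omega:\mathbb R^d\to[0,\infty)$ be continuous and satisfy, for some constant $A$,
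$$
\omega(x+y)\le A\,(1+\omega(x))\qquad(x\in\mathbb R^d,\ |y|\le1). \tag{1}
$$
This follows from the moderateness assumption of Neyt and Sawano [3]; see Remark 7. Define
$$
\begin{aligned}
\mathcal K^p_\omega&=\{f\in C^\infty: e^{n\omega}\partial^\alpha f\in L^p\text{ for all }n,\alpha\},\\
\mathcal O_C'(\mathcal D,\mathcal K^p_\omega)&=\{f\in\mathcal D': f*\phi\in\mathcal K^p_\omega\text{ for all }\phi\in\mathcal D\},\\
\mathcal O_M(\mathcal K^\infty_\omega,\mathcal K^p_\omega)&=\{f\in C^\infty: f\phi\in\mathcal K^p_\omega\text{ for all }\phi\in\mathcal K^\infty_\omega\}.
\end{aligned}
$$

**Theorem 1.** *Let $\chi\in\mathcal D$ with $\int\chi\ne0$, and let $f\in\mathcal D'$.*

*(i) $f\in\mathcal K^p_\omega$ if and only if there is $r>0$ such that, for all $n$ and $\alpha$,*
$$\|e^{n\omega}\partial^\alpha(f*\chi_j)\|_{L^p}=O(2^{rj}).$$

*(ii) $f\in\mathcal O_C'(\mathcal D,\mathcal K^p_\omega)$ if and only if for every $n$ there is $r>0$ such that*
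$$\|e^{n\omega}(f*\chi_j)\|_{L^p}=O(2^{rj}).$$

*(iii) $f\in\mathcal O_M(\mathcal K^\infty_\omega,\mathcal K^p_\omega)$ if and only if there is $r>0$ such that for every $\alpha$ there is $n$ with*
$$\|e^{-n\omega}\partial^\alpha(f*\chi_j)\|_{L^p}=O(2^{rj}).$$

*The "only if" parts hold for every $\chi\in\mathcal D$.*

The main theorem of Neyt and Sawano [3, Theorem 1.1] consists of the same three equivalences, with the bounds imposed on both members of a pair $(\chi^0,\chi^1)$ having their *moment-wise decomposition factorization property* (MDFP). Among other things, the MDFP requires $\varphi^0,\varphi^1\in\mathcal D$ with
$$
\int\varphi^0=1,\qquad \varphi^0=\chi^0*\varphi^0+\chi^1*\varphi^1 .
$$
Integrating the second identity shows that $\chi^0$ or $\chi^1$ has nonzero integral. Hence **Theorem 1 implies [3, Theorem 1.1]**: apply the "if" parts to that window and the "only if" parts to both.

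### Previous results

The proof in [3] is the only one of that theorem that I know. It expands $f$ by a reproducing formula built from solutions of $2^d\varphi(2\,\cdot)-\varphi=\Delta\psi$, where $\psi$ has arbitrarily many vanishing moments. The terms are estimated using smoothed weights, Plancherel's theorem and Bochner integrals [3, Lemma 6.12]. Suitable pairs of windows are obtained from the theory of ultradifferentiable functions.

For a single window, [3, Proposition 6.1] treats only the analogue of (i) with $r=0$. It needs an extra assumption on the underlying Banach space, and the authors leave open whether that assumption can be removed.

Without weights, single-window results are well known. The smoothness criterion corresponding to (i) for compactly supported distributions goes back to Oberguggenberger [4]. Pilipović, Scarpalézos and Vindas [5, 6] refined it to Zygmund and Besov regularity by Littlewood–Paley methods. Rychkov's local reproducing formula [7, Theorem 1.6] also starts from one window with nonzero integral, as does the description of negative Hölder spaces by Caravenna and Zambotti [2, Theorem 12.4]. These methods offer other possible routes to Theorem 1, but they too rely on auxiliary kernels with vanishing moments.

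### What is new

We work directly with $u_j=f*\chi_j$, where $\int\chi=1$. Since $u_{j+1}*\chi_j=u_j*\chi_{j+1}$,
$$
u_{j+1}-u_j=(u_{j+1}-u_{j+1}*\chi_j)-(u_j-u_j*\chi_{j+1}). \tag{2}
$$
Each bracket is a mollification error, so it gains a factor $2^{-j}$ at the cost of one derivative. A bound $O(2^{rj})$ on $u_j$ therefore improves itself to $O(2^{(r-1)j})$ as long as $r>1$. Once $r<1$, the sequence converges.

Identities like (2) are a classical device for commuting approximation processes; compare Butzer and Scherer [1]. The contribution here is that iterating (2) replaces all of the decomposition machinery of [3]. This gives:

- a short proof of [3, Theorem 1.1] and of its general versions [3, Theorems 6.9 and 6.13–6.15];
- the same results for one arbitrary window with nonzero integral, a condition that is also necessary for Theorem 1 (Remark 6);
- a positive answer to the question following [3, Proposition 6.1].

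Beyond basic distribution theory, we use only the closed graph theorem and Sobolev's lemma: a distribution whose derivatives of all orders are locally integrable is smooth. No result of [1]–[7] is used.

## 2. The key lemma

Let $E$ be a Banach space, continuously included in $L^1_{\rm loc}(\mathbb R^d)$, with two properties.

- **(E1)** If $g\in E$, $h$ is measurable and $|h|\le|g|$ a.e., then $h\in E$ and $\|h\|_E\le\|g\|_E$.
- **(E2)** If $g\in E$ and $\kappa\in L^1$ has compact support, then $g*\kappa\in E$ and $\|g*\kappa\|_E\le\|\kappa\|_{L^1}\|g\|_E$.

This covers all the solid translation-invariant Banach function spaces of bounded type considered in [3]. For Theorem 1, take $E=L^p$. We set $\|g\|_E=\infty$ when $g\notin E$.

A *weight* is a measurable function $w>0$ such that $w$ and $1/w$ are locally bounded. Put
$$
\|g\|_{k,w}=\max_{|\alpha|\le k}\|w\,\partial^\alpha g\|_E .
$$
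Write $w\prec_a w'$ if there is $C$ such that $w(x)\le Cw'(z)$ whenever $|x-z|\le a$. In that case, for $g\in C^\infty$ and $\kappa\in L^1$ supported in $B_a$, we have $w\,|g*\kappa|\le C\,(w'|g|)*|\kappa|$. Applying this to the derivatives of $g$ gives
$$
\|g*\kappa\|_{k,w}\le C\,\|\kappa\|_{L^1}\|g\|_{k,w'} . \tag{3}
$$

**Lemma 2.** *Let $\chi\in\mathcal D$ with $\int\chi\neq0$, let $w\prec_1w'$, and let $0\le r<N$ with $N$ an integer. If $f\in\mathcal D'$ satisfies*
$$\|f*\chi_j\|_{N,w'}=O(2^{rj}),$$
*then $f\in L^1_{\rm loc}$ and $wf\in E$.*

*Proof.* Normalize $\int\chi=1$ and put $u_j=f*\chi_j$. Define intermediate weights
$$
\sigma_0=w,\qquad \sigma_k(x)=\sup_{|y|<k/N}w(x+y)\quad(1\le k\le N).
$$
These suprema are lower semicontinuous, hence measurable. We have $\sigma_N\le Cw'$, and $\sigma_{k-1}\prec_a\sigma_k$ with $a=1/(2N)$. Write $q_k(g)=\|g\|_{k,\sigma_k}$. Then
$$q_0(u_j)\le\dots\le q_N(u_j)=O(2^{rj}).$$

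*Step 1: the mollification error.* For $g\in C^\infty$, the fundamental theorem of calculus gives
$$
(g-g*\chi_j)(x)=2^{-j}\int_0^1\!\!\int\chi(y)\,y\cdot\nabla g(x-2^{-j}ty)\,dy\,dt
=2^{-j}\sum_{i=1}^d(\partial_ig*\kappa^i_j)(x),
$$
where $\kappa^i(z)=\int_0^1t^{-d}(z_i/t)\,\chi(z/t)\,dt$. Each $\kappa^i$ has compact support, and $\|\kappa^i\|_{L^1}\le\int|y_i\chi(y)|\,dy$. Choose $J$ so that all $\kappa^i_j$ with $j\ge J$ are supported in $B_a$. By (3),
$$
q_{k-1}(g-g*\chi_j)\le C2^{-j}q_k(g)\qquad(1\le k\le N,\ j\ge J).
$$
Applying this to both brackets in (2), we get
$$
q_{k-1}(u_{j+1}-u_j)\le C2^{-j}\bigl(q_k(u_{j+1})+q_k(u_j)\bigr)\qquad(j\ge J). \tag{4}
$$

*Step 2: iteration.* Choose $0<\varepsilon<1$ with $r\le N-\varepsilon$. The bound
$$
q_k(u_j)=O(2^{(k-\varepsilon)j}) \tag{5}
$$
holds for $k=N$. If it holds for some $k\ge2$, then (4) gives $q_{k-1}(u_{j+1}-u_j)=O(2^{(k-1-\varepsilon)j})$. The exponent is positive, so summing over $j$ gives (5) for $k-1$.

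Thus (5) holds for $k=1$, and one more use of (4) yields
$$
\|w(u_{j+1}-u_j)\|_E=O(2^{-\varepsilon j}).
$$
Hence $wu_j$ converges in $E$ to some $h$, and so $u_j\to h/w$ in $L^1_{\rm loc}$. Since $u_j\to f$ in $\mathcal D'$, we conclude that $f=h/w$. ∎

## 3. The general theorem

A *weight system* is a sequence $\mathcal W=(w_n)$ of weights with $1\le w_0\le w_1\le\cdots$, such that for every $n$ there is $m$ with $w_n\prec_1w_m$. The last requirement is condition (wM) of [3]. By iteration, it also holds with $\prec_a$ for every $a>0$.

Fix weight systems $\mathcal W=(w_n)$ and $\mathcal V=(v_n)$. We use the following spaces from [3].

- $E^\infty_{\mathcal W}$ consists of the distributions $f$ with $\|f\|_{n,w_n}<\infty$ for all $n$. They are smooth by Sobolev's lemma.
- $\mathcal O_C'(\mathcal D,E_{\mathcal W})$ consists of the distributions $f$ with $w_n(f*\phi)\in E$ for all $n$ and all $\phi\in\mathcal D$. Since $\partial^\alpha(f*\phi)=f*\partial^\alpha\phi$, this is equivalent to $f*\mathcal D\subset E^\infty_{\mathcal W}$.
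- $\mathcal B_{\mathcal V}$ is the Fréchet space $(L^\infty)^\infty_{\mathcal V}$. Its closed subspace $\dot{\mathcal B}_{\mathcal V}$ consists of those $\phi$ with $\|v_m\partial^\beta\phi\|_{L^\infty(|x|>R)}\to0$ as $R\to\infty$, for all $m,\beta$.
- For $Y=\mathcal B_{\mathcal V}$ or $\dot{\mathcal B}_{\mathcal V}$, the space $\mathcal O_M(Y,E^\infty_{\mathcal W})$ consists of the distributions $f$ with $fY\subset E^\infty_{\mathcal W}$. They are smooth because $\mathcal D\subset Y$.
- $E_{\rm mc}$ consists of the $g\in L^1_{\rm loc}$ with $\|g\|_{E_{\rm mc}}:=\sup_R\|1_{B_R}g\|_E<\infty$. We write $\|\cdot\|^{\rm mc}_{k,w}$ for the norms formed with $E_{\rm mc}$.

Clearly $(L^p)_{\rm mc}=L^p$. In general, $E_{\rm mc}$ again satisfies the assumptions of Section 2. Its continuous inclusion in $L^1_{\rm loc}$ and (E1) are immediate. Property (E2) follows from $1_{B_R}|g*\kappa|\le(1_{B_{R+a}}|g|)*|\kappa|$ for $\kappa$ supported in $B_a$. For completeness, a Cauchy sequence $(g_i)$ in $E_{\rm mc}$ has a limit $g$ in $L^1_{\rm loc}$, and $1_{B_R}g_i\to1_{B_R}g$ in $E$ uniformly in $R$.

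**Theorem 3.** *Let $\chi\in\mathcal D$ with $\int\chi\ne0$, and let $f\in\mathcal D'$. Then*
$$
\begin{aligned}
&\text{(a)}\quad f\in E^\infty_{\mathcal W}
&&\iff\ \exists r\ge0\ \forall n:\ \ \|f*\chi_j\|_{n,w_n}=O(2^{rj});\\
&\text{(b)}\quad f\in\mathcal O_C'(\mathcal D,E_{\mathcal W})
&&\iff\ \forall n\ \exists r\ge0:\ \ \|f*\chi_j\|_{0,w_n}=O(2^{rj});\\
&\text{(c)}\quad f\in\mathcal O_M(\dot{\mathcal B}_{\mathcal V},E^\infty_{\mathcal W})
&&\iff\ \exists r\ge0\ \forall n\ \exists m:\ \ \|f*\chi_j\|^{\rm mc}_{n,w_n/v_m}=O(2^{rj}).
\end{aligned}
$$
*The implications "$\Rightarrow$" hold for every $\chi\in\mathcal D$, with $r=0$ in (a) and (c).*

Since every MDFP pair contains a window with nonzero integral, (a), (b) and (c) contain Theorems 6.9, 6.13 and 6.14 of [3], respectively. Part (a) also shows that [3, Proposition 6.1] holds without the assumption that $E$ is closed in $E_{\rm mc}$.

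### Proof of (a)

We prove a slightly more general statement, which will also give (c). Let
$$
X(E)=\{f\in C^\infty:\ \forall n\ \exists m:\ \|f\|_{n,w_n/v_m}<\infty\}.
$$
If all $v_m$ equal $1$, then $X(E)=E^\infty_{\mathcal W}$ and the next lemma is exactly (a).

**Lemma 4.** *Let $\chi\in\mathcal D$ with $\int\chi\neq0$. A distribution $f$ belongs to $X(E)$ if and only if*
$$
\exists r\ge0\ \forall n\ \exists m:\quad\|f*\chi_j\|_{n,w_n/v_m}=O(2^{rj}). \tag{6}
$$
*If $f\in X(E)$, then (6) holds with $r=0$ for every $\chi\in\mathcal D$.*

*Proof.* Note that $w\prec_aw'$ and $v'\prec_av$ imply $w/v\prec_aw'/v'$.

Let $f\in X(E)$ and $\operatorname{supp}\chi\subset B_a$. Given $n$, choose $n'\ge n$ with $w_n\prec_aw_{n'}$. Then choose $m'$ with $\|f\|_{n',w_{n'}/v_{m'}}<\infty$, and $m$ with $v_{m'}\prec_av_m$. By (3), $\|f*\chi_j\|_{n,w_n/v_m}=O(1)$.

Conversely, assume (6) and fix an integer $N>r$. Given $n$, choose $n'\ge n+N$ with $w_n\prec_1w_{n'}$. Let $m'$ be the index that (6) provides for $n'$, and choose $m$ with $v_{m'}\prec_1v_m$. For $|\alpha|\le n$ we have
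$$
\|(\partial^\alpha f)*\chi_j\|_{N,w_{n'}/v_{m'}}=O(2^{rj}).
$$
Lemma 2 gives $\partial^\alpha f\in L^1_{\rm loc}$ and $(w_n/v_m)\partial^\alpha f\in E$. As $n$ is arbitrary, $f$ is smooth and belongs to $X(E)$. ∎

### Proof of (b)

Let $f\in\mathcal O_C'(\mathcal D,E_{\mathcal W})$, let $\operatorname{supp}\chi\subset B_a$, and fix $n$. Consider the map $\psi\mapsto w_n(f*\psi)$ from the Fréchet space of test functions supported in $B_a$ into $E$. It is continuous into $L^1_{\rm loc}$, so its graph is closed. Hence $\|f*\psi\|_{0,w_n}\le C\|\psi\|_{C^k}$ for some $C$ and $k$. Taking $\psi=\chi_j$ gives the required bound with $r=d+k$.

Conversely, assume the condition in (b). Fix $n$ and $\phi\in\mathcal D$, with $\operatorname{supp}\phi\subset B_a$. Choose $n',n''$ with $w_n\prec_1w_{n'}\prec_aw_{n''}$. Let $r$ be the exponent belonging to $n''$, and fix an integer $N>r$. Since $\partial^\alpha((f*\phi)*\chi_j)=(f*\chi_j)*\partial^\alpha\phi$, estimate (3) gives
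$$
\|(f*\phi)*\chi_j\|_{N,w_{n'}}\le C\|f*\chi_j\|_{0,w_{n''}}=O(2^{rj}).
$$
Lemma 2, applied to $f*\phi$, gives $w_n(f*\phi)\in E$. ∎

### Proof of (c)

Part (c) follows from Lemma 4, applied to $E_{\rm mc}$, and the next lemma. That lemma is known [3, Theorem 5.6 and Corollary 5.7]. We give a shortened version of the argument there, testing only against compactly supported functions, so that no density argument is needed.

**Lemma 5.** *We have $\mathcal O_M(\dot{\mathcal B}_{\mathcal V},E^\infty_{\mathcal W})=X(E_{\rm mc})$. If $E=E_{\rm mc}$, this space also equals $\mathcal O_M(\mathcal B_{\mathcal V},E^\infty_{\mathcal W})$.*

*Proof.* Let $f\in\mathcal O_M(\dot{\mathcal B}_{\mathcal V},E^\infty_{\mathcal W})$. All derivatives of $f$ belong to the same space, because $(\partial_if)\phi=\partial_i(f\phi)-f\,\partial_i\phi$. Fix $n$. As in (b), the closed graph theorem gives $C$ and $k$ such that
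$$
\|w_n\,\phi\,\partial^\alpha f\|_E\le C\max_{|\beta|\le k}\|v_k\partial^\beta\phi\|_{L^\infty}\qquad(\phi\in\dot{\mathcal B}_{\mathcal V},\ |\alpha|\le n). \tag{7}
$$
Choose $l,m$ with $v_k\prec_1v_l\prec_1v_m$. Choose $0\le\rho\in\mathcal D$ supported in $B_1$ with $\int\rho=1$, and take
$$
\phi=\rho*(1_{B_{R+1}}/v_l)\in\mathcal D .
$$
From $v_k\prec_1v_l$ we get $v_k|\partial^\beta\phi|\le C\|\partial^\beta\rho\|_{L^1}$. From $v_l\prec_1v_m$ we get $\phi\ge c/v_m$ on $B_R$. The constants $C,c>0$ do not depend on $R$. So (7) and (E1) give
$$
\sup_R\|1_{B_R}(w_n/v_m)\,\partial^\alpha f\|_E<\infty\qquad(|\alpha|\le n).
$$
Thus $f\in X(E_{\rm mc})$.

Conversely, let $f\in X(E_{\rm mc})$ and $\phi\in\mathcal B_{\mathcal V}$. Given $n$, choose $m$ with $\|f\|^{\rm mc}_{n,w_n/v_m}<\infty$. For $|\alpha|\le n$, the Leibniz rule writes $w_n\partial^\alpha(f\phi)$ as a linear combination of products $gh$, where
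$$
g=(w_n/v_m)\,\partial^\beta f\in E_{\rm mc},\qquad h=v_m\,\partial^{\alpha-\beta}\phi\in L^\infty .
$$
If $E=E_{\rm mc}$, then $gh\in E$ by (E1). If $E$ is arbitrary and $\phi\in\dot{\mathcal B}_{\mathcal V}$, then for $S>R\to\infty$,
$$
\|(1_{B_S}-1_{B_R})gh\|_E\le\|g\|_{E_{\rm mc}}\|h\|_{L^\infty(|x|>R)}\to0 .
$$
So $1_{B_R}gh$ converges in $E$, necessarily to $gh$. In both cases $f\phi\in E^\infty_{\mathcal W}$. Since $\dot{\mathcal B}_{\mathcal V}\subset\mathcal B_{\mathcal V}$, both assertions follow. ∎

This completes the proof of Theorem 3.

## 4. Proof of Theorem 1

Suppose that $\mathcal V=\mathcal W$, and that for every $k$ there are $m,C$ with $w_k^2\le Cw_m$. For each fixed $r$, the condition in Theorem 3(c) is then equivalent to
$$
\forall\alpha\ \exists k:\quad\|\partial^\alpha(f*\chi_j)/w_k\|_{E_{\rm mc}}=O(2^{rj}). \tag{8}
$$
It implies (8) because $1/w_m\le w_n/w_m$. Conversely, given $n$, choose one $k\ge n$ that works in (8) for all $|\alpha|\le n$, and then $m$ with $w_k^2\le Cw_m$. Then $w_n/w_m\le C/w_k$, as required. This recovers [3, Theorem 6.15].

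Now take $E=L^p=E_{\rm mc}$ and $v_n=w_n=e^{n\omega}$. By (1), $w_n\prec_1w_m$ whenever $m\ge An$, so this is a weight system. Moreover, $w_k^2=w_{2k}$, $E^\infty_{\mathcal W}=\mathcal K^p_\omega$ and $\mathcal B_{\mathcal V}=\mathcal K^\infty_\omega$. Parts (i) and (ii) are Theorem 3(a) and (b). Part (iii) follows from Theorem 3(c), condition (8) and the last assertion of Lemma 5. ∎

## 5. Two remarks on the hypotheses

**Remark 6 (the condition on the window is exact).** Suppose that $\int\chi=0$. Then (i) and (ii) of Theorem 1 both fail.

- If $1\notin\mathcal K^p_\omega$, take $f=1$. Then $f*\chi_j=0$.
- If $1\in\mathcal K^p_\omega$, take $f(x)=x_1$. Then $f*\chi_j$ is a constant of size $O(2^{-j})$.

In either case $f$ satisfies the growth conditions in (i) and (ii). But $f\notin\mathcal K^p_\omega$, and $f*\phi=f$ for every even $\phi\in\mathcal D$ with integral $1$, so $f\notin\mathcal O_C'(\mathcal D,\mathcal K^p_\omega)$.

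The example does not depend on $\chi$. Hence the conclusion of [3, Theorem 1.1] holds for a pair of test functions *if and only if* at least one of them has nonzero integral.

**Remark 7 (moderateness).** In [3], moderateness is written as $\sup_{|y|\le1}\omega(x+y)/\omega(x)<\infty$ for $x\in\mathbb R^d$. The bound must be understood as uniform in $x$, and it then implies (1). This is how [3] uses it, in deducing (wM).

Without uniformity the statement would be false. Take $d=1$, $\omega(x)=e^{x^2}$ and any nonzero $\chi\in\mathcal D$. After a reflection, $\chi(3b)\ne0$ for some $b>0$. Choose $\eta\in\mathcal D$ supported in $[-b,b]$ with $(\eta*\chi)(3b)\ne0$. Choose $L$ larger than the diameter of $\operatorname{supp}(\eta*\chi)$, and put
$$
f=\sum_{k\ge1}e^{-k\omega(kL+b)}\,\eta(\cdot-kL).
$$
Then $\|e^{n\omega}\partial^\alpha f\|_{L^p}\le C_\alpha\sum_ke^{(n-k)\omega(kL+b)}<\infty$, so $f\in\mathcal K^p_\omega$. On the other hand, there is $c>0$ such that
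$$
\|e^{\omega}(f*\chi)\|_{L^p}\ge c\,e^{\omega(kL+2b)-k\omega(kL+b)}\qquad\text{for every }k\ge1,
$$
and the right side tends to infinity with $k$.
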